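\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{itheorem}{Theorem}
\newtheorem{idefinition}{Definition}
\newtheorem{iquestion}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
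\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The isomorphism problem for admissible pairs]
{The isomorphism problem for admissible pairs and finite $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be a nilpotent element of a complex simple Lie algebra $\g$. We prove
that the $W$-algebra of every $e$-admissible pair is isomorphic to the usual
finite $W$-algebra of $e$, as Sadaka conjectured. She also made the stronger
conjecture that all $e$-admissible pairs are equivalent. We show that, up to
conjugacy, this holds in type A and fails in $\so_{35}$. Finally, we give a
negative answer to the question of Premet from which these problems arose: for
the wider class of subalgebras that it allows, the $W$-algebra depends on the
subalgebra, already in $\lsl_3$.
\end{abstract}

\maketitle

\section{Introduction}

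\subsection{}
Let $\g$ be a finite-dimensional complex simple Lie algebra, with adjoint group
$G$ and Killing form $\langle\,,\rangle$. We fix a nilpotent element $e\neq0$,
write $\g^e$ and $G^e$ for its centralizers, and put
$\chi=\langle e,\cdot\rangle$. For a subalgebra $\m$ such that
$\chi([\m,\m])=0$, let $I(\m)$ be the left ideal of $U(\g)$ generated by
$\{x-\chi(x)\,;\,x\in\m\}$, and put
$$Q(\m)=U(\g)/I(\m),\qquad H(\m)=Q(\m)^{\ad\m}.$$
The product of $U(\g)$ makes $H(\m)$ an algebra.

An $\lsl_2$-triple $(e,h,f)$ gives a Dynkin grading $\g=\bigoplus_j\g(j)$ by the
eigenvalues of $\ad h$. If $\m$ is the sum of $\bigoplus_{j\le-2}\g(j)$ and of a
Lagrangian subspace of $\g(-1)$ for the form $\chi([\cdot,\cdot])$, then $H(\m)$
is Premet's \emph{finite $W$-algebra} $H_e$, \cite{Pr1}. This subalgebra $\m$
satisfies
$$(\chi1)\ \ \chi([\m,\m])=0,\qquad(\chi2)\ \ \m\cap\g^e=0,\qquad
(\chi3)\ \ \dim\m=\tfrac12\dim G\cdot e.$$
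The following question of Premet is recorded in \cite{Sa2}. Its analogue for
reduced enveloping algebras in positive characteristic has an affirmative answer,
\cite[Proposition 2.6]{Pr1}.

\begin{iquestion}\label{q:1}
Is $H(\m)\simeq H_e$ for every $\ad$-nilpotent subalgebra $\m$ satisfying
$(\chi1)$, $(\chi2)$ and $(\chi3)$?
\end{iquestion}

\subsection{}
Gan and Ginzburg \cite{GG} showed that the choice of Lagrangian subspace does not
matter. Brundan and Goodwin \cite{BG} showed that any good grading may replace
the Dynkin grading, and Losev \cite{Lo} obtained another proof by deformation
quantization. In these works $\g^e$ lies in non-negative degrees. After studying
examples where it does not \cite{Sa1}, Sadaka introduced the following notion in
\cite{Sa2}.

\begin{idefinition}
Let $\Gamma:\g=\bigoplus_{j\in\Z}\g_j$ be a grading. A pair $(\m,\n)$ of
subalgebras is \textbf{$e$-admissible relative to $\Gamma$} if, for some integer
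$a>1$:
\begin{itemize}
\item[(A1)] $e\in\g_a$;
\item[(A2)] $\m$ and $\n$ are graded and
$\g_{\le-a}\subseteq\m\subseteq\n\subseteq\g_{<0}$;
\item[(A3)] $\m^\perp\cap[\g,e]=[\n,e]$;
\item[(A4)] $\n\cap\g^e=0$;
\item[(A5)] $[\n,\m]\subseteq\m$;
\item[(A6)] $\dim\m+\dim\n=\dim\g-\dim\g^e$.
\end{itemize}
Its $W$-algebra is $H(\m,\n)=Q(\m)^{\ad\n}$. A subalgebra $\m$ is called
$e$-admissible if the pair $(\m,\m)$ is.
\end{idefinition}

The basic examples are the \emph{Dynkin pairs}
$(\bigoplus_{j\le-2}\g(j),\bigoplus_{j\le-1}\g(j))$. They are conjugate under
$G^e$, and their $W$-algebra is $H_e$ by \cite{GG}.

\begin{iquestion}[{\cite{Sa2}}]\label{q:2}
Is $H(\m,\n)\simeq H_e$ for every $e$-admissible pair $(\m,\n)$?
\end{iquestion}

Two pairs are \emph{comparable} if they are $e$-admissible relative to a common
grading and are nested, that is, $\m\subseteq\m'\subseteq\n'\subseteq\n$ up to
exchanging the two pairs. Comparability generates a relation $\sim$, called
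\emph{equivalence}, and equivalent pairs have isomorphic $W$-algebras. In this
way Sadaka answered Question \ref{q:2} when $\g^e\cap\g_{<-a/2}=0$, when $e$ is
distinguished, and when the centralizer of $(e,h,f)$ has rank one and $\g$ is not
of type $\mathbf E_7$ or $\mathbf E_8$. She conjectured that all $e$-admissible
pairs are equivalent, and hence that the answer is always affirmative
\cite[Conjecture 2]{Sa2}. We know of no later progress on either question.

The equivalence conjecture must be read up to conjugacy by $G^e$. Indeed, in
$\lsl_2$ the admissible pairs are the pairs $(\C f,\C f)$ of the various triples
$(e,h,f)$, and no two of them are comparable. We therefore take it to say that
\emph{every $e$-admissible pair is equivalent to some Dynkin pair}.

\subsection{}
Our main result answers Question \ref{q:2} with no restriction on $\g$, on $e$ or
on the grading. It also covers some subalgebras which are not graded. Given a
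grading, write $\overline\m$ for the span of the components of highest degree of
the non-zero elements of a subspace $\m$.

\begin{itheorem}[Theorems \ref{t:iso} and \ref{t:nongr}]\label{i:1}
For every $e$-admissible pair $(\m,\n)$ we have $H(\m,\n)\simeq H_e$. Moreover,
$H(\m)\simeq H_e$ for every subalgebra $\m$ satisfying $(\chi1)$ such that, for
some grading, $\overline\m$ is $e$-admissible relative to that grading.
\end{itheorem}

We then decide the equivalence conjecture.

\begin{itheorem}[Theorems \ref{t:sl} and \ref{t:so}]\label{i:2}
If $\g=\lsl(V)$, every $e$-admissible pair is equivalent to a Dynkin pair. If
$\g=\so_{2n+15}$ with $n\ge10$ and $e$ has partition $(4^2,3,1^{2n+4})$, some
$e$-admissible pair is equivalent to no Dynkin pair.
\end{itheorem}

So Theorem \ref{i:1} cannot be proved by equivalences alone. Our last result
shows that it does not extend to all the subalgebras of Question \ref{q:1}.

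\begin{itheorem}[Theorem \ref{t:premet}]
The answer to Question \ref{q:1} is negative for the subregular nilpotent orbit
of $\lsl_n$, for every $n\ge3$.
\end{itheorem}

In the rank one case \cite[Conjecture 1]{Sa2}, Theorem \ref{i:1} gives the
expected isomorphisms in types $\mathbf E_7$ and $\mathbf E_8$. We do not decide
whether the pairs themselves are equivalent there.

\subsection{}
In Section \ref{s:std} we show that every admissible pair is equivalent to a
standard one, attached to a graded complement of $\g^e$. The argument is a form
of the root exchange of Ginzburg, Rallis and Soudry, which was used to compare
degenerate Whittaker models in \cite{GGS}. Graded complements form an affine
space. In Section \ref{s:def} we show that the $W$-algebra is constant along its
lines, by an algebraic version of Moser's homotopy argument \cite{Mo}. Sections
\ref{s:equi} and \ref{s:premet} contain the proofs of the other two theorems.

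We use two results of \cite{Sa2}, numbered as in the arXiv version of May 2014.
Both are proved there by the method of \cite{GG}.
\begin{itemize}
\item[(S1)] Equivalent $e$-admissible pairs have isomorphic $W$-algebras
(Theorem 4.11).
\item[(S2)] If $\m$ is an $e$-admissible subalgebra, then
$H^i\big(\m,\,S(\g)/(x-\chi(x)\,;\,x\in\m)\big)=0$ for all $i>0$, the action
being the adjoint one (Propositions 3.16 and 3.22).
\end{itemize}

\section{Graded complements and standard pairs}\label{s:std}

\subsection{}
In this section and the next, $\Gamma:\g=\bigoplus_{j\in\Z}\g_j$ is a grading
such that
\begin{equation}\label{e:adm}
e\in\g_a,\qquad a>1,\qquad\g^e\cap\g_{\le-a}=0 .
\end{equation}
By (A2) and (A4), this holds whenever an admissible pair exists. We denote by
$h_\Gamma$ the semisimple element defining $\Gamma$, and by $\gamma:\C^*\to G$
the corresponding cocharacter.

The form $\omega(x,y)=\chi([x,y])=\langle[e,x],y\rangle$ has kernel $\g^e$, and
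$\omega(\g_i,\g_j)=0$ unless $i+j=-a$. We write $X^\omega$ for the
$\omega$-orthogonal of $X$ in $\g$. A \emph{graded complement} is a graded
subspace $\fc$ such that $\g=\fc\oplus\g^e$. It contains $\g_{\le-a}$, and
$\omega$ pairs $\fc_j$ perfectly with $\fc_{-a-j}$. Once $\fc$ is fixed, the
graded complements are the spaces $(1+\sigma)\fc$, where $\sigma:\fc\to\g^e$ is
linear of degree zero. The map $1+\sigma$ preserves $\omega$. By (A4), every pair
admissible relative to $\Gamma$ lies in some graded complement.

\begin{lemma}\label{l:crit}
Let $\fc$ be a graded complement, and let $\m\subseteq\n\subseteq\fc$ be
subalgebras satisfying {\rm(A2)} and {\rm(A5)}. Then $(\m,\n)$ is $e$-admissible
if and only if $\n=\m^\omega\cap\fc$. In that case $\n^\omega=\m\oplus\g^e$, and
\begin{equation}\label{e:dim}
\dim\n_j+\dim\n_{-a-j}\ge\dim\g_j-\dim\g^e_j\qquad(j\in\Z).
\end{equation}
\end{lemma}

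\begin{proof}
We have $\m^\perp\cap[\g,e]=[\m^\omega,e]$. So (A3) says that
$\m^\omega=\n\oplus\g^e$, that is, that $\m$ and $\n$ are each other's
orthogonals in the symplectic space $\fc$. This implies (A6) and
$\dim\m_j+\dim\n_{-a-j}=\dim\fc_j$.
\end{proof}

\begin{definition}
The \textbf{standard pair} of a graded complement $\fc$ is
$\PP(\fc)=(\fc_{<-a/2},\,\fc_{\le-a/2})$.
\end{definition}

It is $e$-admissible by Lemma \ref{l:crit}, because
$[\g_{\le-a/2},\g_{\le-a/2}]\subseteq\g_{\le-a}$.

\begin{proposition}\label{p:exch}
Let $(\m,\n)$ be $e$-admissible relative to $\Gamma$. Then $(\m,\n)\sim\PP(\fc)$
for every graded complement $\fc$ containing $\n$.
\end{proposition}

\begin{proof}
Let $-b$ be the highest degree occurring in $\n$. If $b\ge a/2$, then
$\n\subseteq\fc_{\le-a/2}$. Taking orthogonals gives $\fc_{<-a/2}\subseteq\m$, so
the two pairs are comparable.

Suppose that $b<a/2$, and put
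$$\m'=\m_{<-b},\quad\n'=\n+\fc_{b-a},\qquad
\m''=\m_{<-b}+\fc_{b-a},\quad\n''=\n_{<-b}+\fc_{b-a}.$$
Since $\n'\subseteq\g_{\le-b}$, we have
$[\n',\fc_{b-a}]\subseteq\g_{\le-a}\subseteq\m'$. Also $[\n,\m]\subseteq\m'$ and
$[\n,\n]\subseteq\n_{<-b}$. Hence these four spaces are subalgebras, and both new
pairs satisfy (A2) and (A5). They differ from $(\m,\n)$ only in the degrees $-b$
and $b-a$, which are paired by $\omega$. In these degrees their components are
$$\begin{array}{c|cccc}
&\m'&\n'&\m''&\n''\\\hline
-b&0&\n_{-b}&0&0\\
b-a&\m_{b-a}&\fc_{b-a}&\fc_{b-a}&\fc_{b-a}
\end{array}$$
so both pairs are admissible by Lemma \ref{l:crit}. The pair $(\m',\n')$ is
comparable with $(\m,\n)$ and with $(\m'',\n'')$. As $\n''\subseteq\fc_{<-b}$,
finitely many such steps bring us to the first case.
\end{proof}

\subsection{}
Choose an $\lsl_2$-triple $(e,h,f)$ with $h\in\g_0$ and $f\in\g_{-a}$, which is
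possible by \cite[Proposition 32.1.7]{TY}. Then $\fc^0=[f,\g]$ is a graded
complement. The next proof uses the segment of gradings of \cite[Section 5]{Sa2};
see \cite{BG} for the case of good gradings.

\begin{proposition}\label{p:dyn}
The pair $\PP(\fc^0)$ is equivalent to the Dynkin pair of $(e,h,f)$.
\end{proposition}

\begin{proof}
The semisimple element $t=h_\Gamma-\frac a2h$ commutes with the triple. For
rational $\eps\in[0,1]$, let $\Gamma^\eps$ be the grading defined by
$\frac a2h+\eps t$. It becomes integral after multiplication by a positive
integer, and this rescaling affects none of the definitions. On each joint
eigenspace of $\ad h$ and $\ad t$, the degree is an affine function of $\eps$
with rational coefficients. The degrees occurring in $\g^e$ exceed $-a$ for
$\eps=0$ and $\eps=1$, hence for all $\eps\in[0,1]$. So $\Gamma^\eps$ satisfies
\eqref{e:adm}, and $\fc^0$ has a standard pair $(\m^\eps,\n^\eps)$ relative to
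$\Gamma^\eps$. This is the Dynkin pair for $\eps=0$ and $\PP(\fc^0)$ for
$\eps=1$.

Subdivide $[0,1]$ at the finitely many points where a non-constant degree
function equals $-a/2$. Let $\eta$ be an endpoint of one of the intervals, and
$\eps$ a rational point in its interior. By continuity,
$$\m^\eta\subseteq\m^\eps\subseteq\n^\eps\subseteq\n^\eta .$$
The spaces $\m^\eps$ and $\n^\eps$ are stable under $\ad h$ and $\ad t$, so they
satisfy (A2) for $\Gamma^\eta$. Conditions (A3)--(A6) do not involve the grading.
The two pairs are therefore comparable, and the proposition follows.
\end{proof}

\section{Deformations and the isomorphism problem}\label{s:def}

\subsection{}\label{ss:filt}
Give the elements of $\g_j$ the weight $j+a$, and give $1$ the weight $0$. The
term $\F_kU(\g)$ of the Kazhdan filtration is spanned by the products of total
weight at most $k$. We have $\gr_\F U(\g)=S(\g)$ and
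\begin{equation}\label{e:comm}
[\F_kU(\g),\F_lU(\g)]\subseteq\F_{k+l-a}U(\g).
\end{equation}
Subquotients of $U(\g)$ carry the induced filtration. For $x\in\g$ we write
$\tilde x=x-\chi(x)$.

Let $\m$ be a subalgebra satisfying $(\chi1)$ such that $\overline\m$ is
$e$-admissible relative to $\Gamma$. Choose a basis $x_1,\dots,x_r$ of $\m$ whose
highest components $\bar x_i\in\g_{d_i}$ form a basis of $\overline\m$. Complete
the $\bar x_i$ to a basis of $\g$ by homogeneous elements $y_1,\dots,y_s$. By
(A2), the $d_i$ are negative and \emph{the $y_j$ have positive weight}.

The element $\tilde x_i$ lies in $\F_{d_i+a}U(\g)$ and has symbol
$\bar x_i-\chi(\bar x_i)$. We give it the weight $d_i+a$. Every element of $\g_j$
is a combination of those of the $y_l$, the $\tilde x_i$ and $1$ which have
weight at most $j+a$. By the PBW theorem and \eqref{e:comm}, the ordered
monomials $y^\alpha\tilde x^\beta$ of weight at most $k$ form a basis of
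$\F_kU(\g)$. Hence the $y^\alpha$ of weight at most $k$ form a basis of
$\F_kQ(\m)$. This space is finite-dimensional, and it is zero for $k<0$.
Moreover,
$$\gr_\F Q(\m)=S(\g)/(x-\chi(x)\,;\,x\in\overline\m).$$

Let $C^\bullet(\m)$ be the Chevalley--Eilenberg complex of $\m$ with coefficients
in $Q(\m)$, for the adjoint action. Let $\F_kC^p(\m)$ consist of the cochains
$\varphi$ such that
\begin{equation}\label{e:FC}
\varphi(x_{i_1},\dots,x_{i_p})\in\F_{k+d_{i_1}+\dots+d_{i_p}}Q(\m)
\qquad\text{for all }i_1,\dots,i_p.
\end{equation}

\begin{lemma}\label{l:van}
Each $\F_kC^\bullet(\m)$ is a subcomplex. Its cohomology is $\F_kH(\m)$ in degree
$0$ and vanishes in positive degrees.
\end{lemma}

\begin{proof}
The operator $\ad x_i$ maps $\F_kQ(\m)$ to $\F_{k+d_i}Q(\m)$ and induces
$\ad\bar x_i$ on $\gr_\F Q(\m)$. The bracket $[x_i,x_j]$ is a combination of the
$x_l$ with $d_l\le d_i+d_j$, and the terms with $d_l=d_i+d_j$ give
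$[\bar x_i,\bar x_j]$. So the differential preserves the filtration, and
$\gr_\F C^\bullet(\m)$ is the complex of $\overline\m$ with coefficients in
$\gr_\F Q(\m)$. By (S2), it has no cohomology in positive degrees. Since
$\F_kC^\bullet(\m)=0$ for $k<0$, the vanishing follows by induction on $k$. The
statement in degree $0$ is the definition of $\F_kH(\m)$.
\end{proof}

\subsection{}
We now let $\m$ depend polynomially on a parameter $\tau$.

\begin{theorem}\label{t:rigid}
Let $x_i(\tau)\in\g_{\le d_i}[\tau]$ for $1\le i\le r$, and let $y_1,\dots,y_s$
be homogeneous elements of $\g$. Suppose that, for every $z\in\C$:
\begin{enumerate}
\item the $x_i(z)$ span a subalgebra $\m_z$ satisfying $(\chi1)$;
\item their components $\bar x_i(z)$ of degree $d_i$ span a subalgebra which is
$e$-admissible relative to $\Gamma$;
\item the $\bar x_i(z)$ and the $y_j$ form a basis of $\g$.
\end{enumerate}
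Then the filtered algebras $H(\m_z)$, $z\in\C$, are all isomorphic.
\end{theorem}

\begin{proof}
\emph{Step 1: the family of algebras.}
Put $R=\C[\tau]$ and $\mathbf U=U(\g)[\tau]$, and extend $\chi$ and the
filtration $R$-linearly. By (3), the $x_i(\tau)$ and the $y_j$ form an $R$-basis
of $\g[\tau]$, and each $\g_{\le j}[\tau]$ is spanned by a part of this basis. By
(1), $\mathbf m=\sum Rx_i(\tau)$ is a Lie subalgebra over $R$ and
$\chi([\mathbf m,\mathbf m])=0$. Let $\mathbf I$ be the left ideal of $\mathbf U$
generated by the $\tilde x$, $x\in\mathbf m$, and put
$$\mathbf Q=\mathbf U/\mathbf I,\qquad
\mathbf H=\mathbf Q^{\ad\mathbf m}
=\{u\in\mathbf U\,;\,\mathbf Iu\subseteq\mathbf I\}/\mathbf I .$$
As in \S\ref{ss:filt}, the $y^\alpha$ of weight at most $k$ form an $R$-basis of
$\F_k\mathbf Q$. Filter
$\mathbf C^\bullet=\Hom_R(\bigwedge^\bullet_R\mathbf m,\mathbf Q)$ as in
\eqref{e:FC}. Then $\F_k\mathbf C^\bullet$ is a complex of free $R$-modules of
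finite rank, and for each $z\in\C$ we have an exact sequence
$$0\to\F_k\mathbf C^\bullet\xrightarrow{\ \tau-z\ }\F_k\mathbf C^\bullet
\to\F_kC^\bullet(\m_z)\to0 .$$
By Lemma \ref{l:van}, every $\tau-z$ acts surjectively on the finitely generated
$R$-module $H^1(\F_k\mathbf C^\bullet)$. Therefore
\begin{equation}\label{e:fib}
H^1(\F_k\mathbf C^\bullet)=0,\qquad\text{and so}\qquad
\F_k\mathbf H/(\tau-z)\F_k\mathbf H\simeq\F_kH(\m_z).
\end{equation}
As a submodule of $\F_k\mathbf Q$, the $R$-module $\F_k\mathbf H$ is free of
finite rank.

\emph{Step 2: a derivation.}
Let $\partial$ be the derivation $d/d\tau$ of $\mathbf U$. Define
$\varphi:\mathbf m\to\mathbf Q$ by $\varphi(x)=\partial\tilde x+\mathbf I$. This
map is $R$-linear because $\tilde x\in\mathbf I$. Differentiating the identity
$[\tilde x,\tilde y]=\widetilde{[x,y]}$ for $x,y\in\mathbf m$ gives
$$(\ad x)\varphi(y)-(\ad y)\varphi(x)=\varphi([x,y]).$$
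Also $\varphi(x_i)\in\F_{d_i+a}\mathbf Q$. So $\varphi$ is a cocycle in
$\F_a\mathbf C^1$. By \eqref{e:fib}, there is $w\in\F_a\mathbf U$ such that
$\partial\tilde x-[x,w]\in\mathbf I$ for all $x\in\mathbf m$.

The derivation $D=\partial+\ad w$ of $\mathbf U$ sends each such $\tilde x$ into
$\mathbf I$, so it preserves $\mathbf I$. It preserves the filtration by
\eqref{e:comm}. If $\mathbf Iu\subseteq\mathbf I$ and $v\in\mathbf I$, then
$v\,Du=D(vu)-(Dv)u\in\mathbf I$. Thus $D$ induces a derivation of $\mathbf H$
which preserves each $\F_k\mathbf H$ and satisfies $D\tau=1$.

\emph{Step 3: integration.}
Let $\mathcal O$ be the ring of entire functions of $\tau$. Extend $D$ to
$\mathcal O\otimes_R\mathbf H=\bigcup_k\mathcal O\otimes_R\F_k\mathbf H$ by the
Leibniz rule. Its kernel $K$ is a $\C$-subalgebra, and evaluation at $z$ is an
algebra homomorphism $K\to H(\m_z)$. In an $R$-basis of $\F_k\mathbf H$, the
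equation $Du=0$ is a finite linear system $u'=M(\tau)u$, where $M$ is a
polynomial matrix. Such a system has exactly one entire solution with a given
value at $z$. By \eqref{e:fib}, evaluation therefore maps
$K\cap(\mathcal O\otimes_R\F_k\mathbf H)$ bijectively onto $\F_kH(\m_z)$, for
every $k$. Hence $H(\m_z)\simeq K$ for all $z$.
\end{proof}

\subsection{}
We can now prove Theorem \ref{i:1}.

\begin{theorem}\label{t:iso}
For every $e$-admissible pair $(\m,\n)$, the algebras $H(\m,\n)$ and $H_e$ are
isomorphic.
\end{theorem}

\begin{proof}
Let the pair be admissible relative to $\Gamma$, and let $\fc=(1+\sigma)\fc^0$ be
a graded complement containing $\n$. Choose a Lagrangian subspace $L$ of
$\fc^0_{-a/2}$, with $L=0$ if $a$ is odd. For $z\in\C$ put
$$\fl_z=(1+z\sigma)(\fc^0_{<-a/2}\oplus L).$$
This is a graded Lagrangian subspace of $(1+z\sigma)\fc^0$, and
$\g_{\le-a}\subseteq\fl_z\subseteq\g_{\le-a/2}$. By Lemma \ref{l:crit}, it is an
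$e$-admissible subalgebra.

Let $(x_i)$ be a homogeneous basis of $\fl_0$. Let $(y_j)$ be the union of
homogeneous bases of $\g^e$ and of a graded supplement of $\fl_0$ in $\fc^0$.
Theorem \ref{t:rigid} applies to $x_i(\tau)=x_i+\tau\sigma(x_i)$ and gives
$H(\fl_1)\simeq H(\fl_0)$. By Proposition \ref{p:exch},
$$(\m,\n)\sim\PP(\fc)\sim(\fl_1,\fl_1)\qquad\text{and}\qquad
(\fl_0,\fl_0)\sim\PP(\fc^0).$$
We conclude by Proposition \ref{p:dyn} and (S1).
\end{proof}

\begin{theorem}\label{t:nongr}
Let $\m$ be a subalgebra satisfying $(\chi1)$ such that $\overline\m$ is
$e$-admissible relative to $\Gamma$. Then $H(\m)\simeq H_e$.
\end{theorem}

\begin{proof}
Take $x_i$ and $y_j$ as in \S\ref{ss:filt}, and put
$x_i(\tau)=\tau^{d_i}\gamma(\tau^{-1})x_i$. This is a polynomial in $\tau$ whose
component of degree $d_i$ is $\bar x_i$. We have $\m_0=\overline\m$, and
$\m_z=\gamma(z^{-1})\m$ for $z\ne0$. These subalgebras satisfy $(\chi1)$, because
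$\overline\m$ is admissible and $\gamma$ rescales $\chi$. By Theorems
\ref{t:rigid} and \ref{t:iso}, $H(\m)\simeq H(\overline\m)\simeq H_e$.
\end{proof}

\section{Equivalence of admissible pairs}\label{s:equi}

\subsection{The case $\g=\lsl(V)$}

\begin{theorem}\label{t:sl}
If $\g=\lsl(V)$, the $e$-admissible pairs relative to a given grading are
equivalent to one another and to a Dynkin pair.
\end{theorem}

\begin{proof}
Write $\fc^\sigma=(1+\sigma)\fc^0$. By Propositions \ref{p:exch} and \ref{p:dyn},
it is enough to show that $\PP(\fc^\sigma)\sim\PP(\fc^0)$ for all $\sigma$.

The grading $\Gamma$ is induced by a grading $V=\bigoplus_{i\in\Z}V_i$. For
$0\le p<a$, grade $V$ in a second way by placing $V_i$ in degree
$\lfloor(i-p)/a\rfloor$. In the induced grading of $\g$, let $\fa^p$ be the
negative part, and let $\pi_p$ be the projection onto $\fa^p$ along the
non-negative part. For $j<i$, the block $\Hom(V_i,V_j)$ lies in $\fa^p$ if one of
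$j+1,\dots,i$ is congruent to $p$ modulo $a$, and it is killed by $\pi_p$
otherwise. We need three facts.
\begin{itemize}
\item[(i)] $[\fa^p,\fa^p]\subseteq\g_{<-a}$. Indeed, a block of degree at most
$-2$ in the second grading has $i-j>a$.
\item[(ii)] $\pi_p$ preserves each $\fc^0_j$, and $\pi_p(\fc^0)$ is Lagrangian in
$\fc^0$. Indeed, $e$ and $f$ have degrees $1$ and $-1$ in the second grading. So
$\fc^0$ is graded for it, and $\omega$ pairs the degrees $k$ and $-1-k$.
\item[(iii)] The $\pi_p$ commute, and their product vanishes on $\g_j$ for
$-a<j<0$. Indeed, fewer than $a$ consecutive integers miss some class modulo $a$.
\end{itemize}

The pair $\PP(\fc^\sigma)$ does not depend on the values of $\sigma$ in degrees
greater than $-a/2$, so we take them to be zero. By \eqref{e:adm}, $\sigma$ also
vanishes in degrees at most $-a$. Suppose that $\sigma\ne0$, and let $b-a$ be the
highest degree in which it is non-zero. Then $0<b\le a/2$. Fix $p$ and put
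$$\fl=(1+\sigma)\Big(\fc^0_{<b-a}\oplus\bigoplus_{b-a\le j\le-b}
\pi_p(\fc^0_j)\Big).$$
By (ii), $\fl$ is Lagrangian in $\fc^\sigma$, and we have
$\g_{\le-a}\subseteq\fl\subseteq\g_{\le-b}$. Take two homogeneous elements of
$\fl$. If one of them has degree at most $b-a$, their bracket lies in
$\g_{\le-a}$. Otherwise both lie in $\fa^p$, and the same holds by (i). Hence
$\fl$ is an $e$-admissible subalgebra.

Let $\sigma'$ be equal to $\sigma\pi_p$ in degree $b-a$ and to $\sigma$ in the
other degrees. Then $\fl\subseteq\fc^\sigma\cap\fc^{\sigma'}$, so
$\PP(\fc^\sigma)\sim(\fl,\fl)\sim\PP(\fc^{\sigma'})$ by Proposition
\ref{p:exch}. By (iii), doing this for each $p$ in turn makes $\sigma$ vanish in
degree $b-a$. Induction on $b$ finishes the proof.
\end{proof}

\subsection{A counterexample in $\so(V)$}
The plan is to construct a subspace $\fk$ which is preserved when one passes from
an admissible pair to a comparable one (Lemma \ref{l:stuck}), and which also
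determines the grading (Lemma \ref{l:torus}).

Fix $n\ge10$. Let $V=\bigoplus V_i$, where
$$\dim V_{\pm3}=2,\qquad\dim V_{\pm5}=n,\qquad
V_i=\C v_i\ \text{ for }\ i\in\{0,\pm4,\pm7,\pm11,\pm15,\pm18\},$$
and the other $V_i$ are zero. So $\dim V=2n+15$. Equip $V$ with a non-degenerate
symmetric form such that $(V_i,V_j)=0$ for $i+j\ne0$ and $(v_i,v_{-i})=1$. We
identify $\g=\so(V)$ with $\bigwedge^2V$ and write $xy$ for $x\wedge y$. Thus
$$(xy)(z)=(y,z)x-(x,z)y,\qquad[X,xy]=(Xx)y+x(Xy).$$
The Killing form pairs $V_iV_j$ with $V_{-i}V_{-j}$ only. Let $\Gamma$ be the
induced grading of $\g$. Table \ref{tab} lists its components of degrees
$-1,\dots,-10$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|}
\hline
$j$&$\g_j$\\\hline
$-1$&$V_3v_{-4}\oplus v_4V_{-5}$\\
$-2$&$V_5v_{-7}\oplus V_3V_{-5}$\\
$-3$&$v_0V_{-3}\oplus\C v_4v_{-7}\oplus\C v_{15}v_{-18}$\\
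$-4$&$\C v_0v_{-4}\oplus V_3v_{-7}\oplus\C v_7v_{-11}\oplus\C v_{11}v_{-15}$\\
$-5$&$v_0V_{-5}$\\
$-6$&$V_5v_{-11}\oplus\bigwedge^2V_{-3}$\\
$-7$&$V_{-3}v_{-4}\oplus\C v_0v_{-7}\oplus\C v_4v_{-11}\oplus\C v_{11}v_{-18}$\\
$-8$&$V_3v_{-11}\oplus\C v_7v_{-15}\oplus V_{-3}V_{-5}$\\
$-9$&$v_{-4}V_{-5}$\\
$-10$&$V_5v_{-15}\oplus V_{-3}v_{-7}\oplus\bigwedge^2V_{-5}$\\\hline
\end{tabular}
\smallskip
\caption{The components of $\Gamma$ of degree between $-10$ and $-1$.}\label{tab}
\end{table}

We take $a=11$ and
$$e=v_{11}v_0+v_{15}v_{-4}+v_7v_4+v_{18}v_{-7}\in\g_{11}.$$
This element kills $W=V_3\oplus V_{-3}\oplus V_5\oplus V_{-5}$. Its other Jordan
chains are
\begin{gather*}
-v_{-11}\mapsto v_0\mapsto v_{11},\qquad
-v_{-15}\mapsto v_{-4}\mapsto v_7\mapsto v_{18},\\
v_{-18}\mapsto-v_{-7}\mapsto v_4\mapsto v_{15}.
\end{gather*}
So its partition is $(4^2,3,1^{2n+4})$.

Take the $\lsl_2$-triple for which these chains span simple modules and $W$ is
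trivial. The element $t=h_\Gamma-\frac{11}2h$ acts by $0$ on the chain of length
$3$, by $\pm\frac32$ on those of length $4$, and by $\pm3,\pm5$ on $W$. A vector
of $\g^e$ with $h$-weight $k$ and $t$-weight $\lambda$ has degree
$\frac{11}2k+\lambda$, and $\lambda\ge-10$. This degree is positive if $k\ge2$.
If $k=1$, the vector comes from chains of lengths $3$ and $4$, and the degree is
again positive. If $k=0$, it comes from chains of equal length, and outside
$\bigwedge^2W$ the degree is at least $-3$. Therefore
\begin{equation}\label{e:rad}
\textstyle\bigwedge^2W\subseteq\g^e,\qquad
\g^e_j=(\bigwedge^2W)_j\quad\text{for }j<-3.
\end{equation}
In particular \eqref{e:adm} holds, $\g^e_{-10}=\bigwedge^2V_{-5}$, and
$\g^e_{-5}=\g^e_{-7}=\g^e_{-9}=0$.

Put $E=V_5v_{-15}\oplus V_{-3}v_{-7}$, a space of dimension $n+2$.

\begin{lemma}\label{l:gen}
A general linear map $\iota:E\to\bigwedge^2V_{-5}$ has the following properties.
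\begin{enumerate}
\item For $x\ne0$, the skew tensor $\iota(x)$ has rank greater than $4$.
\item The map $\iota_1:p\mapsto\iota(pv_{-15})$, as an element of
$\Hom(V_5,\bigwedge^2V_5^*)$, is not an eigenvector of any non-scalar semisimple
element of $\gl(V_5)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tensors of rank at most $4$ form a closed cone of codimension
$\binom{n-4}2$. This is at least $n+2$ for $n\ge10$, which gives (1).

Let $s=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ be non-scalar, and let
$m<n$ be the largest multiplicity of an eigenvalue. Its eigenvalues on
$\Hom(V_5,\bigwedge^2V_5^*)$ are the $-\lambda_i-\lambda_j-\lambda_k$ with $j<k$.
So each eigenspace has codimension at least $(n-m)\binom n2$. The eigenspace is
stable under the centralizer of $s$ in $\mathrm{GL}(V_5)$, whose codimension is
at most $n^2-m^2<2n(n-m)\le(n-m)\binom n2$. Hence the union of the
$\mathrm{GL}(V_5)$-translates of the eigenspace is not dense. Only finitely many
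eigenspaces occur as the diagonal element $s$ varies, since they are coordinate
subspaces. This gives (2).
\end{proof}

Fix such a map $\iota$. Fix also an injective linear map
$\zeta:V_3\to V_{-3}V_{-5}$ such that $\zeta(q_0)$ maps $V_5$ onto $V_{-3}$ for
some $q_0\in V_3$. Define $\fk=\fk_{-10}\oplus\fk_{-8}$ by
$$\fk_{-10}=\{x+\iota(x)\,;\,x\in E\},\qquad
\fk_{-8}=\{qv_{-11}+\zeta(q)\,;\,q\in V_3\}.$$
Let $\mathcal X$ be the set of pairs $(\m,\n)$ which are $e$-admissible relative
to $\Gamma$ and satisfy $\fk\subseteq\n$. By \eqref{e:rad}, $\fk\cap\g^e=0$. So
$\fk$ lies in a graded complement $\fc$, and $\PP(\fc)\in\mathcal X$. Thus
$\mathcal X$ is not empty.

\begin{lemma}\label{l:stuck}
If $(\m,\n)\in\mathcal X$, then $\fk\subseteq\m$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:crit}, $\m=\n\cap\n^\omega$. So we must show that
$\omega(\fk_{-8},\n_{-3})=0$ and $\omega(\fk_{-10},\n_{-1})=0$. Since $\fk_{-10}$
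is a complement of $\g^e_{-10}$ in $\g_{-10}$, we have $\n_{-10}=\fk_{-10}$. By
Lemma \ref{l:gen}(1):
\begin{itemize}
\item[$(*)$] an element of $\n_{-10}$ whose component in $\bigwedge^2V_{-5}$ has
rank at most $4$ is zero.
\end{itemize}

\emph{Step 1.} For $w,w'\in V_{-5}$ we have $[v_0w,v_0w']=-ww'$. By $(*)$,
$\dim\n_{-5}\le1$, and then $\dim\n_{-6}\ge n-1$ by \eqref{e:dim}. As
$\bigwedge^2V_{-3}$ is a line, $\n$ contains an element $pv_{-11}$ with
$0\ne p\in V_5$.

\emph{Step 2.} Let $X\in\n_{-4}$, and let $\lambda$ be its coefficient on
$v_{11}v_{-15}$. Then $[X,pv_{-11}]=-\lambda\,pv_{-15}$, so $\lambda=0$ by $(*)$.
Now the element
$$\xi=v_4v_{-11}+v_0v_{-7}+v_{11}v_{-18}\in\g_{-7}$$
satisfies $[e,\xi]=v_{15}v_{-11}$. Hence $\xi\in\n^\omega=\m\oplus\g^e$. As
$\g^e_{-7}=0$, we get $\xi\in\n$.

\emph{Step 3.} Let $X\in\n_{-3}$, and let $v_0u$ be its component in
$v_0V_{-3}$. Then $[X,\xi]=-uv_{-7}$, so $u=0$ by $(*)$. Since
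$[e,\fk_{-8}]=V_3v_0$, this proves that $\omega(\fk_{-8},\n_{-3})=0$.

\emph{Step 4.} It now suffices to prove that $\n_{-1}=0$. Let
$X=qv_{-4}+v_4w\in\n_{-1}$, with $q\in V_3$ and $w\in V_{-5}$. Then
$[X,\xi]=qv_{-11}\in\n$. Since $\fk_{-8}\subseteq\n$, it follows that
$\zeta(q)\in\n\cap\g^e=0$. So $q=0$.

\emph{Step 5.} Suppose that $w\neq0$. For $w'\in V_{-5}$ we have
$[v_4w,v_{-4}w']=-ww'$. By $(*)$, $\dim\n_{-9}\le1$, and then
$\dim\n_{-2}\ge n-1$ by \eqref{e:dim}. Let $q_1,q_2$ be a basis of $V_3$, and
write the elements of $\n_{-2}$ as
$$Y=p'v_{-7}+q_1w_1+q_2w_2,\qquad p'\in V_5,\quad w_1,w_2\in V_{-5}.$$
The map $Y\mapsto p'$ is injective because $V_3V_{-5}\subseteq\g^e$, so its image
has codimension at most $1$ in $V_5$. The kernel of $\zeta(q_0)$ on $V_5$ has
codimension $2$. We can therefore choose $Y$ with $\zeta(q_0)(p')\neq0$. For
$Z=q_0v_{-11}+\zeta(q_0)\in\n_{-8}$ we obtain
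$$[Z,Y]=\big(\zeta(q_0)(p')\big)v_{-7}+(Zq_1)w_1+(Zq_2)w_2,
\qquad Zq_1,Zq_2\in V_{-5}.$$
This is a non-zero element of $\n_{-10}$ whose component in $\bigwedge^2V_{-5}$
has rank at most $4$, contrary to $(*)$. Hence $w=0$.
\end{proof}

For a pair $\PP=(\m,\n)$, let $A(\PP)$ be the closed subgroup of $G$ which
stabilizes $\m$, $\n$ and the line $\C e$.

\begin{lemma}\label{l:torus}
If $\PP\in\mathcal X$, then $T=\gamma(\C^*)$ is a maximal torus of $A(\PP)$.
\end{lemma}

\begin{proof}
Clearly $T\subseteq A(\PP)$. The Lie algebra of a larger torus would contain a
non-zero semisimple element $s$ which commutes with $h_\Gamma$ and $e$ and
normalizes $\n$. We show that such an $s$ is zero.

The element $s$ preserves each $V_i$, and it acts by a scalar on each of the
three non-trivial chains. As it is skew, it acts by $0$ on $v_{-11}$, by some $c$
on $v_{-15}$, and by $-c$ on $v_{-7}$. It preserves
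$$\fk_{-10}=\n_{-10}\qquad\text{and}\qquad
\fk_{-8}=\n\cap(V_3v_{-11}\oplus V_{-3}V_{-5}).$$
Hence $\ad s$ commutes with $\iota$ and with $\zeta$.

In particular $\iota_1$ is an eigenvector of $s|_{V_5}$. By Lemma
\ref{l:gen}(2), $s$ acts on $V_5$ by a scalar $\alpha$. Since $\iota$ is
injective, $\ad s$ acts on $E$ by $-2\alpha$. So $\alpha+c=-2\alpha$, and $s$
acts on $V_3$ by a scalar $\beta$ with $-\beta-c=-2\alpha$. This gives
$c=-3\alpha$ and $\beta=5\alpha$. Finally, $\zeta\neq0$ gives
$\beta=-\beta-\alpha$. Hence $11\alpha=0$ and $s=0$.
\end{proof}

\begin{theorem}\label{t:so}
No pair of $\mathcal X$ is equivalent to a Dynkin pair.
\end{theorem}

\begin{proof}
We first show that $G^e\cdot\mathcal X$ is a union of equivalence classes. The
group $G^e$ preserves comparability. So it suffices to consider a pair
$\PP=(\m,\n)\in\mathcal X$ and a pair $\PP'$ comparable with it, relative to some
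grading $\Gamma'$.

The cocharacter of $\Gamma'$ is non-trivial and takes its values in $A(\PP)$. By
Lemma \ref{l:torus}, its image is $gTg^{-1}$ for some $g\in A(\PP)$. Multiplying
$g$ on the right by an element of $T$, we may assume that $g\in G^e$. Then
$g^{-1}h_{\Gamma'}$ is a multiple of $h_\Gamma$, and the action on $e$ shows that
the multiple is positive. Hence $(\m'',\n'')=g^{-1}\PP'$ is $e$-admissible
relative to $\Gamma$ and is nested with $g^{-1}\PP=\PP$. Whichever way they are
nested, $\m\subseteq\n''$. By Lemma \ref{l:stuck}, $\fk\subseteq\n''$, and so
$\PP'\in g\mathcal X$.

By Lemma \ref{l:torus}, the group $A(\PP)$ has rank one for every
$\PP\in G^e\cdot\mathcal X$. For a Dynkin pair, the Lie algebra of this group
contains $h$ and the centralizer of the triple. That centralizer contains a
conjugate of $\so(W)$, so the rank is at least two. Thus $G^e\cdot\mathcal X$
contains no Dynkin pair.
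\end{proof}

\section{Premet's question}\label{s:premet}

For an algebra $B$, let $B^{\rm ab}$ be its largest commutative quotient. Premet
proved that for any nilpotent element of $\gl_n$, the largest commutative
quotient of the finite $W$-algebra is a polynomial ring, the number of variables
being the size of the largest Jordan block \cite[\S1.3 and Section 3]{Pr2}. For
$e\in\lsl_n$, the finite $W$-algebra of $\gl_n$ is the tensor product of $H_e$
with a polynomial ring in one variable. It follows that
\begin{equation}\label{e:ab}
H_e^{\rm ab}\text{ is a non-zero integral domain when }\g=\lsl_n .
\end{equation}

Let $\g=\lsl_n$ with $n\ge3$. Let $\fu$ be the subalgebra of strictly lower
triangular matrices, and put $f_i=E_{i+1,i}$. We take
$$e=\frac1{2n}\sum_{i=1}^{n-2}E_{i,i+1},\qquad
\m=[\fu,\fu]\oplus\C(f_1+f_{n-1})\oplus\bigoplus_{1<i<n-1}\C f_i .$$
For $n=3$ this is $\m=\C E_{3,1}\oplus\C(E_{2,1}+E_{3,2})$.

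\begin{theorem}\label{t:premet}
The subalgebra $\m$ is $\ad$-nilpotent and satisfies $(\chi1)$, $(\chi2)$ and
$(\chi3)$, but $H(\m)$ is not isomorphic to $H_e$.
\end{theorem}

\begin{proof}
The space $\m$ is an ideal of codimension one in $\fu$. We have $\chi(f_i)=1$ for
$i\le n-2$, $\chi(f_{n-1})=0$ and $\chi([\fu,\fu])=0$, so $(\chi1)$ holds. The
centralizer of $e$ in $\gl_n$ is spanned by the powers $e^k$, $0\le k\le n-2$,
and by $E_{n,n}$, $E_{1,n}$ and $E_{n,n-1}$. So $\fu\cap\g^e=\C f_{n-1}$, which
gives $(\chi2)$. Also $\dim G\cdot e=n^2-n-2=2\dim\m$, which is $(\chi3)$.

Write $I=I(\m)$ and $J=U(\g)[\fu,\fu]$. Then $J\subseteq I$ and
$J\fu\subseteq J$. Since $[\m,f_1]\subseteq J$, the class $s=f_1+I$ lies in
$H(\m)$, and $f_{n-1}+I=1-s$. Let $w_i\in\g$ be the diagonal matrices such that
$[f_j,w_i]=\delta_{ij}f_j$, and put
$$u=w_1f_{n-1}-w_{n-1}f_1\in U(\g).$$
For $x\in\sum c_if_i+[\fu,\fu]$ we have
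$$[x,u]\equiv[x,w_1]f_{n-1}-[x,w_{n-1}]f_1
\equiv(c_1-c_{n-1})f_1f_{n-1}\pmod J.$$
Taking $x\in\m$ shows that $p=u+I$ lies in $H(\m)$. Taking $x=f_1$ shows that
$$[s,p]=s(1-s)\qquad\text{in }H(\m).$$
Hence the image $\bar s$ of $s$ in $H(\m)^{\rm ab}$ is idempotent.

The diagram automorphism of $\g$, which sends $f_i$ to $f_{n-i}$, preserves $\m$
and $\chi|_\m$. It therefore induces an automorphism of $H(\m)^{\rm ab}$, and
this automorphism exchanges $\bar s$ and $1-\bar s$. If $H(\m)^{\rm ab}$ were a
non-zero integral domain, one of these two elements would vanish. Then both
would, which is absurd since their sum is $1$. By \eqref{e:ab},
$H(\m)\not\simeq H_e$.
\end{proof}

\begin{remark}
Grade $\lsl_n$ by placing every $f_i$ in degree $-2$, and take $a=2$. The pair
$(\m,\m)$ of Theorem \ref{t:premet} then satisfies all of {\rm(A1)--(A6)} except
the inclusion $\g_{\le-a}\subseteq\m$. So this inclusion cannot be removed from
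the hypotheses of Theorem \ref{t:iso}. It is what made the spaces $\F_kQ(\m)$
finite-dimensional in Section \ref{s:def}.
\end{remark}

\end{document}
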